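\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZG}{\mathbb{Z}[G]}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{A short proof that $Q_{28}$ has an exotic presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-9mm}
\begin{abstract}
We give a short proof of Mannan and Popiel's theorem that the quaternion group of order 28 has a balanced presentation with non-standard second homotopy group. We then extend the theorem to $Q_{4n}$ for every $n\geq 6$.
\end{abstract}

\bigskip
{\tiny\noindent{\bf MSC classes} Primary: 57M05, 57M20. Secondary: 20C05, 16S34, 55P15

}

\section{Introduction}

Johnson \cite{John} and Beyl and Waller \cite{Beyl} constructed minimal algebraic 2--complexes over quaternion groups which differ from the one given by the standard presentation. These became test cases for Wall's $D(2)$ problem \cite{Wall}, because no presentation was known to realise them. The first presentation to do so was found by Mannan and Popiel \cite{MP}. Writing $X_{\mathcal Q}$ for the 2--complex of a presentation $\mathcal Q$, their theorem is the following.

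\bigskip
\noindent{\bf Theorem A.} {\sl Both
$$\PP=\langle x,y\mid y^2=x^7,\ xyx=y\rangle,\qquad
\PP'=\langle x,y\mid y^2=x^7,\ y^{-1}xyx^2=x^3y^{-1}x^2y\rangle$$
present $Q_{28}$. Over $\Z[Q_{28}]$, the module $\pi_2(X_{\PP})$ is cyclic and the module $\pi_2(X_{\PP'})$ is not. Hence $\pi_2(X_{\PP'})\not\cong\pi_2(X_{\PP})$, however the two fundamental groups are identified.}

\bigskip
Our aim is to prove this without computing $\pi_2(X_{\PP'})$. We observe that this module surjects onto an intersection of two principal right ideals,
$$K=(x^3-x-1)\Z[Q_{28}]\ \cap\ (1-yx)\Z[Q_{28}],$$
so it is enough to show that $K$ is not principal. The image of $K$ in the Gaussian integers is visibly generated by $1-i$. A one-line identity shows that its image in the quaternion order $\Z[e^{2\pi i/7},j]$ is generated by $2$. A generator of $K$ would then have a coordinate which is both $\pm1$ and a multiple of $7$.

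The proof in \cite{MP} embeds $\pi_2(X_{\PP'})$ in the dual of the augmentation ideal. It finds three generators, by analysing a finite module of order $4^6$ and inverting a $6\times6$ matrix modulo $4$. It then decomposes a quotient module over a Milnor square and locates a coset in $\mathbb{F}_{49}^*$. We need no generating set, no Milnor square and no coset calculation.

Hofmann and Nicholson \cite{HN} later gave another approach to these presentations. They use the classification of 2--complexes over $Q_{4n}$ by stably free modules to attach a projective ideal to a presentation, and study that ideal by methods including Milnor squares. We need neither this classification nor any projectivity.

They show that the analogue of $\PP'$ for $Q_{4n}$ is not homotopy equivalent to the standard presentation when $n$ is an odd multiple of one of $6,7,\dots,12$ \cite[Theorem D]{HN}. They also conjecture that $Q_{4n}$ has an exotic presentation for every $n\geq6$ \cite[\S1.1]{HN}. Our reduction, together with a counting argument, proves this conjecture. To our knowledge this is new.

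\bigskip
\noindent{\bf Theorem B.} {\sl For each $n\geq6$,
$$\PP'_n=\langle x,y\mid y^2=x^n,\ y^{-1}xyx^2=x^3y^{-1}x^2y\rangle$$
is a presentation of $Q_{4n}$ whose second homotopy module is not cyclic.}

\bigskip
Theorem A is proved from first principles in \S\S\ref{standard}--\ref{images}. The final section proves Theorem B, and is not needed for Theorem A.

\bigskip
\noindent{\bf Acknowledgments} Several ingredients come from earlier work, although we prove them all here. Lemma \ref{kernel} is classical (see \cite[XII.7]{CE} or \cite[Lemma 4.2]{Beyl}). Lemma \ref{presents} and formula (\ref{newboundary}) are due to Mannan and Popiel, and we follow their arguments. The idea of comparing a Gaussian and a quaternionic quotient modulo $7$, using the shape of the units, goes back to Swan \cite[Lemma 10.13]{Swan} and is used in \cite{Beyl,MP}. The elementary proof of Lemma \ref{units} is essentially that of \cite[Appendix A]{MP}. Working with an ideal in place of $\pi_2$ is also the strategy of \cite{HN}. Our contribution to Theorem A is the use of the quotient $K$, and the direct determination of its two images.

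\section{The standard presentation}\label{standard}

Fix $n\geq2$, and let $G=Q_{4n}$ be the group presented by
$$\PP_n=\langle x,y\mid y^2=x^n,\ xyx=y\rangle.$$
Put $z=yx$. In the generators $x,z$ the defining relations read $z^2=x^n$ and $xzx=z$. Every element of $\ZG$ can be written as $C(x)+D(x)z$, with $C,D$ integer polynomials. For $f\in\Z[\langle x\rangle]$ put $\bar f=f(x^{-1})$, so that $zf=\bar fz$. Note that $z^2$ and $f\bar f$ are central.

All modules are right modules. By the Hurewicz theorem, $\pi_2$ of a presentation complex is the kernel of the second boundary map of its universal cover. This map is given by the Fox derivatives \cite{Fox} of the relators, for which we use the rule $\partial(vw)=(\partial v)w+\partial w$. For the relators $y^{-2}x^n$ and $W=y^{-1}xyx$ of $\PP_n$, it is the map $\partial_2\colon\ZG^2\to\ZG^2$ with
$$\partial_2(a,b)=\big(\sigma a+(1+z)b,\ \ (x-1)b-(1+y)a\big),$$
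where $\sigma=1+x+\dots+x^{n-1}$.

\begin{lemma}\label{kernel}
The module $\pi_2(X_{\PP_n})=\ker\partial_2$ is generated by $u=(x-1,\,1-z)$.
\end{lemma}

\begin{proof}
We have $\partial_2u=(x^n-z^2,\ y-xyx)=0$. Conversely, let $\partial_2(a,b)=0$. In the ring $\ZG/(x-1)\ZG=\Z[y]/(y^2-1)$ we get $na+(1+y)b=0$ and $(1+y)a=0$. Multiplying the first equation by $1-y$ gives $(1-y)a=0$, so $a=0$ in this ring. Thus $a=(x-1)\gamma$ for some $\gamma\in\ZG$.

After subtracting $u\gamma$ we may assume that $a=0$. Then $xb=b$ and $zb=-b$, so $b=(1-z)\tau$, where $\tau$ is an integer multiple of $1+x+\dots+x^{2n-1}$. Hence $(0,b)=u\tau$.
\end{proof}

\section{The Mannan--Popiel presentations}

Define $\PP'_n$ as in Theorem B, for any $n\geq 2$. Its second relation is $Wx=x^3(Wx^{-1})^2$. The corresponding relator $(xW^{-1})^2x^{-3}Wx$ is conjugate, by $x^2$, to
\begin{equation}\label{relator}
(x^{-1}W^{-1}x)\,W^{-1}\,(x^{-3}Wx^3).
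\end{equation}
Conjugating a relator does not affect the homotopy type, so we take (\ref{relator}) as the second relator of $\PP_n'$.

\begin{lemma}\label{presents}
The presentation $\PP'_n$ presents $G$, on the same generators $x,y$.
\end{lemma}

\begin{proof}
The word (\ref{relator}) is trivial if $W$ is, so we need only show that $W=1$ in the group presented by $\PP'_n$. There $y^2=x^n$ is central, so conjugation by $y$ swaps $x$ and $v=y^{-1}xy$. The second relation says $vx^2=x^3v^2$, and hence also $xv^2=v^3x^2$. Therefore
$$xv^2=v^2(vx^2)=v^2x^3v^2,$$
which gives $v^2x^2=1$. Now $xv^2=v(v^2x^2)=v$, so $x=v^{-1}$ and $W=vx=1$.
\end{proof}

\section{A quotient of $\pi_2(X_{\PP'_n})$}

Let
$$\lambda=x^3-x-1,\qquad K=\lambda\ZG\cap(1-z)\ZG.$$
Since $z^2$ and $\lambda\bar\lambda$ are central, the right ideal $K$ contains
\begin{equation}\label{elements}
\lambda(1-z^2)=(1-z)(1+z)\lambda
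\quad\text{and}\quad
\lambda\bar\lambda(1-z)=(1-z)\lambda\bar\lambda.
\end{equation}

\begin{lemma}\label{quotient}
The module $\pi_2(X_{\PP'_n})$ surjects onto $K$.
\end{lemma}

\begin{proof}
Evaluated in $\ZG$, a Fox derivative $\partial$ is additive on words which are trivial in $G$, and satisfies $\partial(w^{-1}Ww)=(\partial W)w$. So it sends (\ref{relator}) to $(\partial W)(-x-1+x^3)=(\partial W)\lambda$. The boundary map for $\PP'_n$ is therefore
\begin{equation}\label{newboundary}
\partial_2'(a,b)=\partial_2(a,\lambda b).
\end{equation}
By Lemma \ref{kernel}, the pair $(a,b)$ lies in $\ker\partial'_2$ exactly when
\begin{equation}\label{condition}
a=(x-1)\gamma\quad\text{and}\quad\lambda b=(1-z)\gamma\qquad\text{for some }\gamma\in\ZG.
\end{equation}
Thus the homomorphism $(a,b)\mapsto\lambda b$ maps $\ker\partial'_2$ onto $K$.
\end{proof}

\section{Two images of $K$}\label{images}

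In this section $n=7$. Let $\zeta=e^{2\pi i/7}$, and let $\Lambda$ be the subring $\Z[\zeta]\oplus\Z[\zeta]j$ of the real quaternions, in which $jc=\bar cj$ for $c\in\Z[\zeta]$. There are surjective ring homomorphisms
$$\begin{array}{lll}
\chi\colon\ZG\to\Z[i],\qquad&x\mapsto-1,\quad&z\mapsto i,\\[1mm]
\rho\colon\ZG\to\Lambda,&x\mapsto-\zeta,&z\mapsto j.
\end{array}$$

\begin{lemma}\label{twoimages}
We have $\chi(K)=(1-i)\Z[i]$ and $\rho(K)=2\Lambda$.
\end{lemma}

\begin{proof}
The ideal $\chi(K)$ lies in $(1-i)\Z[i]$ by the definition of $K$. As $\chi(\lambda)=\chi(\bar\lambda)=-1$, the second element in (\ref{elements}) maps to $1-i$. This proves the first claim.

For the second, let $\theta=\zeta+\zeta^2+\zeta^4$. From $1+\zeta+\dots+\zeta^6=0$ we get
$$\theta+\bar\theta=-1,\qquad\theta\bar\theta=2,\qquad\rho(\lambda)=-\zeta^3+\zeta-1=\theta\varepsilon,$$
where $\varepsilon=1+\zeta^4$. This $\varepsilon$ is a unit, because $\prod_{k=1}^6(1+\zeta^k)=1$. Since $j\bar\theta=\theta j$, we have the identity
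\begin{equation}\label{key}
\theta(1+j)+(1-j)\bar\theta=-1.
\end{equation}

The elements (\ref{elements}) map to $2\theta\varepsilon$ and $2(1-j)\varepsilon\bar\varepsilon$. So the right ideal $\rho(K)$ contains $2\theta$ and $2(1-j)$, and by (\ref{key}) it contains $2$.

Conversely, any $w\in\rho(K)$ lies in both $\theta\Lambda$ and $(1-j)\Lambda$, so $\bar\theta w$ and $(1+j)w$ both lie in $2\Lambda$. Multiplying (\ref{key}) on the right by $w$ gives $w\in2\Lambda$.
\end{proof}

\begin{lemma}\label{units}
Let $c,d\in\Z[\zeta]$. If $(c+dj)\Lambda=\Lambda$, then $c=0$ or $d=0$.
\end{lemma}

\begin{proof}
The quaternion norm is multiplicative and maps $\Lambda$ into $\Z[\zeta]$, so $c\bar c+d\bar d$ is a unit of $\Z[\zeta]$. The six embeddings $g\colon\Z[\zeta]\to\mathbb{C}$ commute with complex conjugation, so
$$\prod_g\big(|g(c)|^2+|g(d)|^2\big)=1.$$
If $d\neq0$, then the integer $\prod_g|g(c)|^2$ is strictly smaller than this product. It is therefore zero, and $c=0$.
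\end{proof}

\begin{lemma}\label{notprincipal}
The right ideal $K$ is not principal.
\end{lemma}

\begin{proof}
Suppose that $K$ is generated by $C(x)+D(x)z$, with $C,D$ integer polynomials. By Lemma \ref{twoimages}, $C(-1)+D(-1)i$ is a unit multiple of $1-i$. Thus
$$C(-1)=\pm1\quad\text{and}\quad D(-1)=\pm1.$$
By the same lemma, $C(-\zeta)+D(-\zeta)j=2(c+dj)$ with $(c+dj)\Lambda=\Lambda$. Lemma \ref{units} gives $C(-\zeta)=0$ or $D(-\zeta)=0$. Hence $1+t+\dots+t^6$ divides $C(-t)$ or $D(-t)$ in $\Z[t]$. Setting $t=1$, we find that $7$ divides $\pm1$, a contradiction.
\end{proof}

A quotient of a cyclic module is cyclic, and cyclicity is unchanged when the action is twisted by an automorphism of $G$. So Lemmas \ref{kernel}, \ref{presents}, \ref{quotient} and \ref{notprincipal} give:

\bigskip
\noindent{\bf Theorem A.} {\sl Both $\PP$ and $\PP'$ present $Q_{28}$. Over $\Z[Q_{28}]$, the module $\pi_2(X_{\PP})$ is cyclic and the module $\pi_2(X_{\PP'})$ is not. Hence $\pi_2(X_{\PP'})\not\cong\pi_2(X_{\PP})$, however the two fundamental groups are identified.}

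\bigskip
In particular, $X_{\PP}$ and $X_{\PP'}$ are not homotopy equivalent.

\section{Exotic presentations of $Q_{4n}$}

The argument of \S\ref{images} uses the value of $n$ only to define $\chi$ and $\rho$, so it applies unchanged to every odd multiple of $7$. From now on, assume that $n\geq6$ is not an odd multiple of $7$. Let
$$R=\Z[x]/(x^n+1),\qquad S=\ZG/(1+z^2)\ZG=R\oplus Rz.$$
By (\ref{condition}), the map $(a,b)\mapsto b$ sends $\pi_2(X_{\PP'_n})$ onto the right ideal $\{b\in\ZG\mid\lambda b\in(1-z)\ZG\}$. Let $L$ be the image of this ideal in $S$. It suffices to show that $L$ is not principal. By (\ref{elements}), $L$ contains $2$ and $\bar\lambda(1-z)$.

\begin{lemma}\label{index}
We have $L=\{c+dz\mid c,d\in R,\ \lambda c\equiv\bar\lambda\bar d\bmod 2R\}$. In particular, $L$ has index at most $|R/2R|=2^n$ in $S$.
\end{lemma}

\begin{proof}
If $c+dz\in L$, then $(1+z)\lambda(c+dz)\in(1+z)(1-z)S=2S$. The component of this element in $R$ is $\lambda c-\bar\lambda\bar d$.

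Conversely, suppose that $\lambda c\equiv\bar\lambda\bar d$ modulo $2$. We have $p\lambda+q\bar\lambda=1$ for $p=-x$ and $q=x^3-x^4$. Then $f=qc+p\bar d$ satisfies $\bar\lambda f\equiv c$ and $\lambda f\equiv\bar d$. So $c+dz\equiv\bar\lambda(1-z)f$ modulo $2S$, and $c+dz\in L$.
\end{proof}

\begin{lemma}\label{nonzero}
Suppose that $L=(C+Dz)S$ with $C,D\in R$. Then $C(\omega)\neq0$ and $D(\omega)\neq0$ for every $\omega\in\mathbb{C}$ with $\omega^n=-1$.
\end{lemma}

\begin{proof}
As $(C+Dz)z=-D+Cz$ also generates $L$, it is enough to rule out $D(\omega)=0$. Suppose this holds. Since $\bar\lambda(1-z)\in L$, we have $\bar\lambda\in CR+DR$, so $C(\omega)$ divides $\bar\lambda(\omega)$ in $\Z[\omega]$. By Lemma \ref{index}, $2$ divides $\lambda(\omega)C(\omega)$. Hence $2$ divides $\lambda(\omega)\bar\lambda(\omega)$.

Write $\Phi_m$ for the $m$th cyclotomic polynomial. Modulo $2$ we have
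$$x^3\lambda\bar\lambda\equiv(x^3+x+1)(x^3+x^2+1)\equiv\Phi_7.$$
So $\Phi_m$ divides $\Phi_7$ in $\mathbb{F}_2[x]$, where $m$ is the order of $\omega$. As $\omega^n=-1$, we have $m=2^sm'$ with $s\geq1$ and $m'$ odd, and then $\Phi_m\equiv(\Phi_{m'})^{2^{s-1}}$ modulo $2$. The roots of $\Phi_7$ in characteristic $2$ are simple and of order $7$, so $m=14$. This makes $n$ an odd multiple of $7$, contrary to assumption.
\end{proof}

\begin{lemma}\label{general}
The right ideal $L$ is not principal.
\end{lemma}

\begin{proof}
Suppose that $L=(C+Dz)S$. Left multiplication by $C+Dz$ is an endomorphism of the free right $R$--module $S=R\oplus zR$, with determinant $C\bar C+D\bar D$. The determinant over $\Z$ of multiplication by $f$ on $R$ is $N(f)=\prod_\omega f(\omega)$, where $\omega$ runs over the $n$ roots of $x^n+1$. Lemma \ref{index} and the inequality $\alpha^2+\beta^2\geq2\alpha\beta$ give
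$$2^n\geq[S:L]=\prod_\omega\big(|C(\omega)|^2+|D(\omega)|^2\big)\geq2^n\,|N(C)N(D)|.$$
The integers $N(C)$ and $N(D)$ are non-zero by Lemma \ref{nonzero}, so equality holds throughout. Thus $C$ is a unit of $R$, and $|C(\omega)|=|D(\omega)|$ for all $\omega$.

Write $E=\bar DC^{-1}=\sum_{k=0}^{n-1}e_kx^k$ with $e_k\in\Z$. Then
$$\sum_ke_k^2=\frac1n\sum_\omega|E(\omega)|^2=1,$$
so $E=\pm x^k$ for some $k$. Now Lemma \ref{index} gives $\lambda=x^k\bar\lambda$ in $R/2R=\mathbb{F}_2[x]/(x^n-1)$. In other words, $\{0,1,3\}$ is a translate of $\{-3,-1,0\}$ in $\Z/n$. The gaps between consecutive elements of these two sets are, in cyclic order, $(1,2,n-3)$ and $(2,1,n-3)$. For $n\geq6$ the three gaps are distinct, so the two cyclic sequences differ. This is a contradiction.
\end{proof}

Lemma \ref{presents}, together with Lemma \ref{general} and the argument of \S\ref{images}, now gives:

\bigskip
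\noindent{\bf Theorem B.} {\sl For each $n\geq6$, $\PP'_n$ is a presentation of $Q_{4n}$ whose second homotopy module is not cyclic.}

\bigskip
The bound on $n$ is sharp, since by work of Johnson $Q_{4n}$ has no exotic presentation for $2\leq n\leq5$ (see \cite[\S1]{HN}).

\begin{thebibliography}{9}

\bibitem{Beyl} F.R. Beyl and N. Waller, \emph{A stably free nonfree module and its relevance for homotopy classification, case $Q_{28}$}, Algebr. Geom. Topol. 5 (2005), 899--910.

\bibitem{CE} H. Cartan and S. Eilenberg, \emph{Homological Algebra}, Princeton University Press, 1956.

\bibitem{Fox} R.H. Fox, \emph{Free differential calculus. I. Derivation in the free group ring}, Ann. of Math. (2) 57 (1953), 547--560.

\bibitem{HN} T. Hofmann and J. Nicholson, \emph{Exotic presentations of quaternion groups and Wall's D2 problem}, arXiv:2507.15999.

\bibitem{John} F.E.A. Johnson, \emph{Minimal 2-complexes and the D(2)-problem}, Proc. Amer. Math. Soc. 132 (2004), 579--586.

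\bibitem{MP} W.H. Mannan and T. Popiel, \emph{An exotic presentation of $Q_{28}$}, Algebr. Geom. Topol. 21 (2021), 2065--2084.

\bibitem{Swan} R.G. Swan, \emph{Projective modules over binary polyhedral groups}, J. Reine Angew. Math. 342 (1983), 66--172.

\bibitem{Wall} C.T.C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. (2) 81 (1965), 56--69.

\end{thebibliography}

\end{document}
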